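\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\ee}{\mathrm{e}}
\let\eps\varepsilon

\title{The chromatic thresholds of linear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The chromatic threshold $\delta_\chi(L)$ of a homogeneous linear equation $L$ is the density above which subsets of $\F_p$ with no solution to $L$ generate Cayley graphs of bounded chromatic number. Liu, Wu, Yang and Zhang introduced this parameter and characterised the equations for which it vanishes. We determine its positive values. We prove that the threshold of Schur's equation $x+y=z$ is $1/6$, and we compute the threshold of every equation with coefficients $\pm1$. For an arbitrary equation we show that $\delta_\chi(L)$ is equal to the answer to a Tur\'an-type problem in which colourings play no part.
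\end{abstract}

\maketitle

\section{Introduction}

In 1973 Erd\H{o}s and Simonovits~\cite{ES} asked how large the minimum degree of a triangle-free graph on $n$ vertices must be before its chromatic number is forced to be bounded. The answer is $(1/3+o(1))n$, by a construction of Hajnal (see~\cite{ES}) and a theorem of Thomassen~\cite{Th}. The corresponding constant for a forbidden graph $H$ is called its \emph{chromatic threshold}. After work of {\L}uczak~\cite{Lu} and of {\L}uczak and Thomass\'e~\cite{LT}, among others, it was computed for every $H$ by Allen, B\"ottcher, Griffiths, Kohayakawa and Morris~\cite{ABGKM}. The same authors then studied the question for subgraphs of dense random graphs~\cite{dense}.

The question also has arithmetic forms. Geelen and Nelson~\cite{GN} showed that a sum-free subset of $\F_2^n$ of density at least $1/4+\eps$ misses a subspace of bounded codimension, and that the constant $1/4$ cannot be lowered. The problem for general equations in groups of prime order was recently taken up by Liu, Wu, Yang and Zhang~\cite{LWYZ}; see Tung~\cite{Tung} for a sparse variant.

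Throughout the paper, $L$ denotes an equation
\[c_1x_1+\dots+c_kx_k=0\]
with $k\ge3$ and non-zero integer coefficients. A set $A\subseteq\F_p$ is \emph{$L$-free} if $L$ has no solution in pairwise distinct elements of $A$. For a subset $A$ of an abelian group $G$, the graph $\Cay(G,A)$ has vertex set $G$, and distinct $u,v$ are adjacent if $u-v\in A\cup(-A)$. The following definition is from~\cite{LWYZ}.

\begin{defn}
The \emph{chromatic threshold} $\delta_\chi(L)$ is the infimum of those $\alpha>0$ for which there is a constant $C$ such that, for every prime $p$, every $L$-free set $A\subseteq\F_p$ with $|A|\ge\alpha p$ satisfies $\chi\big(\Cay(\F_p,A)\big)\le C$.
\end{defn}

Our results do not depend on the word `distinct', since the sets that we construct have no solutions at all.

The main theorem of~\cite{LWYZ} states that $\delta_\chi(L)=0$ if and only if some three or more of the coefficients sum to zero. This leaves the problem of finding $\delta_\chi(L)$ for all other equations. As far as we know, no positive value has been determined before, even for Schur's equation, which plays the role of the triangle.

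\subsection{Our results}

We begin with the analogue of the theorem of Hajnal and Thomassen.

\begin{theorem}\label{thm:schur}
$\delta_\chi(x+y=z)=1/6$.
\end{theorem}

Thus sum-free subsets of $\F_p$ of density at least $1/6+\eps$ generate Cayley graphs whose chromatic number is bounded in terms of $\eps$, and this is false at density $1/6-\eps$. More generally, we can handle all equations with coefficients $\pm1$. The last case below is due to~\cite{LWYZ}.

\begin{theorem}\label{thm:unit}
Let $s\ge t\ge0$ with $s+t\ge3$. Then
\[
\delta_\chi\big(x_1+\dots+x_s=y_1+\dots+y_t\big)=
\begin{cases}
1/s&\text{if }t=0,\\
1/6&\text{if }t=1\text{ and }s=2,\\
1/(4s)&\text{if }t=1\text{ and }s\ge3,\\
0&\text{if }t\ge2.
\end{cases}
\]
\end{theorem}

For general coefficients we need some notation. Put
\[\|c\|=\sum_{i=1}^k|c_i|,\qquad \sigma=\sum_{i=1}^kc_i\qquad\text{and}\qquad\sigma_{ij}=\sigma-c_i-c_j,\]
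and for $I\subseteq[k]$ write $L_I(x)=\sum_{i\in I}c_ix_i$. Inside $\F_p$, we write $[-N,N]$ for the set of residues of integers of absolute value at most $N$.

\begin{defn}
A set $A\subseteq\F_p$ is \emph{$N$-avoiding} if $L_I(x)\notin[-N,N]$ for every $I\subseteq[k]$ with $|I|\ge3$ and every $x\in A^I$. For $d\in\N$, the set $A$ is \emph{$d$-admissible} if it is $d^2$-avoiding and
\begin{equation}\label{eq:pair}
c_ix+c_jy+\sigma_{ij}d\ne0\qquad\text{for all }i\ne j\text{ and all }x,y\in A.
\end{equation}
With $p$ running over the primes, define
\[\pi(L)=\limsup_{p\to\infty}\max_{A\text{ is $0$-avoiding}}\frac{|A|}p\qquad\text{and}\qquad \pi_d(L)=\limsup_{p\to\infty}\max_{A\text{ is $d$-admissible}}\frac{|A|}p.\]
\end{defn}

Condition~\eqref{eq:pair} forbids solutions of $L$ in which two variables lie in $A$ and all the others equal $d$. Our main theorem says that, for the purpose of forbidding solutions, a set of huge chromatic number costs exactly as much as this one small element.

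\begin{theorem}\label{thm:main}
For every equation $L$,
\[\delta_\chi(L)=\inf_{d\in\N}\pi_d(L).\]
\end{theorem}

In many cases the answer can be expressed using the simpler quantity $\pi(L)$. When $k=3$, this is just the largest asymptotic density of a set with no solution to $L$.

\begin{theorem}\label{thm:compare}
Let $L$ be an equation in $k$ variables.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $\pi(L)/(k^2-k+1)\le\delta_\chi(L)\le\pi(L)$.
\item If $c_i+c_j=0$ for some $i\ne j$, then $\delta_\chi(L)\le\pi(L)/2$.
\item If $k$ and all of the coefficients are odd, then $\delta_\chi(L)\ge\pi(L)/2$.
\end{enumerate}
\end{theorem}

It is easy to see that $\pi(L)=0$ exactly when three or more coefficients sum to zero, so~(a) contains the theorem of~\cite{LWYZ}. By~(b) and~(c), for every odd $c$ the threshold of $x-y=cz$ is exactly half of the largest density of a solution-free set.

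We do not obtain a closed formula for $\delta_\chi(L)$ in terms of the coefficients. The last example shows that such a formula would include one for these Tur\'an-type densities, and we know of none. We also leave open the following question, whose analogues for graphs~\cite{BT} and for $\F_2^n$~\cite{Tidor} have positive answers.

\begin{question}
Is there an absolute constant $C$ such that, for every $\eps>0$ and all large primes $p$, every sum-free $A\subseteq\F_p$ with $|A|\ge(1/6+\eps)p$ satisfies $\chi(\Cay(\F_p,A))\le C$?
\end{question}

\subsection{The method and its sources}

Our upper bound resembles the key step of~\cite{dense}. There the vertices are divided into boundedly many classes according to their \emph{robust second neighbourhoods}, that is, the sets of vertices which they reach by many paths of length two. An edge inside a class can then be completed in many ways, and the pigeonhole principle yields many edges with a common completion. (Classifying vertices by their neighbourhoods in this way goes back to~\cite{Lu}.)

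We classify the elements of $\F_p$ by their robust third and higher neighbourhoods, using a standard Fourier argument. Walks of length two escape this classification and give rise to~\eqref{eq:pair}; for them, Lemma~\ref{lem:split} takes the place of the pigeonhole step. The resulting factor $1/2$ for Schur's equation has the same origin as that in~\cite{GN}.

For the lower bound, as in~\cite{dense}, we attach a small set of large chromatic number to a dense structure. The small set, given by Lemma~\ref{lem:tower}, is a variant of the construction of K\v{r}\'i\v{z}~\cite{Kriz} and of Ruzsa's niveau sets~\cite{Ruzsa}. Closely related constructions appear in~\cite{Griesmer} and, with an equivariant Borsuk--Ulam argument, in~\cite{LWYZ}. The new step is Proposition~\ref{prop:lift}, which attaches this set to an \emph{arbitrary} admissible set at an arbitrarily small cost in density. Its proof uses a standard random tiling of the kind associated with amenable groups (compare~\cite{OW}). Solution-free sets were transferred between different primes, by another method, in~\cite{CS}.

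\subsection{The structure of the paper}

Section~\ref{sec:prelim} collects our tools. The lower bound in Theorem~\ref{thm:main} is proved in Section~\ref{sec:lower}, and the upper bound in Section~\ref{sec:upper}. Theorems~\ref{thm:schur},~\ref{thm:unit} and~\ref{thm:compare} are deduced in Section~\ref{sec:values}.

\section{Preliminaries}\label{sec:prelim}

We write $\T=\mathbb{R}/\Z$ and $\ee(\theta)=\exp(2\pi\sqrt{-1}\,\theta)$, and $\|\theta\|_\T$ denotes the distance from $\theta$ to the nearest integer. All primes $p$ and $q$ below are assumed to be larger than $\|c\|$.

\subsection{Additive and topological tools}

We use Green's arithmetic removal lemma~\cite[Theorem~1.5]{Green}. The form below follows by translating one of the sets.

\begin{theorem}[Green]\label{thm:removal}
For every $m\ge3$ and $\eps>0$ there exists $\gamma>0$ with the following property. If $A_1,\dots,A_m\subseteq\F_p$ and $t\in\F_p$, and $x_1+\dots+x_m=t$ has at most $\gamma p^{m-1}$ solutions with $x_i\in A_i$, then all these solutions can be destroyed by deleting at most $\eps p$ elements from each $A_i$.
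\end{theorem}

Our only topological tool is the following extension of the Borsuk--Ulam theorem~\cite{Dold}.

\begin{theorem}[Dold]\label{thm:dold}
Suppose that a non-trivial finite cyclic group acts freely and orthogonally on the spheres $S^a$ and $S^b$. If there is a continuous equivariant map $S^a\to S^b$, then $a\le b$.
\end{theorem}

We also use three classical facts. The Cauchy--Davenport inequality states that $|X+Y|\ge\min\{p,|X|+|Y|-1\}$ for non-empty $X,Y\subseteq\F_p$. The de Bruijn--Erd\H{o}s theorem states that a graph is $C$-colourable if all of its finite subgraphs are. Weyl's theorem states that $(b\alpha)_{b\ge0}$ is equidistributed in $\T^n$ if $1,\alpha_1,\dots,\alpha_n$ are linearly independent over $\Q$.

\subsection{Robust neighbourhoods}

Given $A\subseteq\F_p$ and $I\subseteq[k]$ with $|I|\ge3$, put
\[\nu_I(t)=p^{1-|I|}\,\big|\{x\in A^I:L_I(x)=t\}\big|.\]
Thus $\nu_I(t-u)$ is the normalised number of walks from $u$ to $t$ with one step in each of the sets $c_iA$, $i\in I$. Call $v\in\F_p$ an \emph{$\eta$-period} of $A$ if $|\nu_I(t+v)-\nu_I(t)|\le\eta$ for all such $I$ and all $t\in\F_p$. The negative of an $\eta$-period is an $\eta$-period, and a sum of $m$ of them is an $m\eta$-period.

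\begin{lemma}\label{lem:classes}
For every $\eta>0$ there exists $R=R(k,\eta)$ such that the following holds. For every $A\subseteq\F_p$ there is a partition of $\F_p$ into at most $R$ classes such that the difference of any two elements of the same class is an $\eta$-period of $A$.
\end{lemma}

\begin{proof}
Put $\widehat A(\xi)=p^{-1}\sum_{x\in A}\ee(-\xi x/p)$, so that $\sum_\xi|\widehat A(\xi)|^2\le1$ and
\[\nu_I(t)=\sum_{\xi\in\F_p}\ee(\xi t/p)\prod_{i\in I}\widehat A(c_i\xi).\]
Let $\Gamma$ be the set of $\xi$ such that $|\widehat A(c_i\xi)|\ge\eta/4$ for some $i\in[k]$. Then $|\Gamma|\le16k/\eta^2$. Since $|I|\ge3$, the Cauchy--Schwarz inequality shows that the sum of $\prod_{i\in I}|\widehat A(c_i\xi)|$ over all $\xi$ is at most $1$, and that its sum over $\xi\notin\Gamma$ is at most $\eta/4$. Hence
\[|\nu_I(t+v)-\nu_I(t)|\le\max_{\xi\in\Gamma}|\ee(\xi v/p)-1|+\eta/2.\]
Cut the unit circle into $\lceil4\pi/\eta\rceil$ equal arcs, and classify $u\in\F_p$ by the arcs which contain the points $\ee(\xi u/p)$, $\xi\in\Gamma$. This partition has the required property.
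\end{proof}

\begin{lemma}\label{lem:clean}
For every $L$, $N\in\N$ and $\eps>0$ there exists $\gamma>0$ such that the following holds. Let $A\subseteq\F_p$ and $v\ne0$, and suppose that $\nu_I(nv)\le\gamma$ whenever $|I|\ge3$ and $n$ is an integer with $|n|\le N$. Then there is $A'\subseteq A$ with $|A\setminus A'|\le\eps p$ such that $v^{-1}A'$ is $N$-avoiding.
\end{lemma}

\begin{proof}
For each of the at most $2^k(2N+1)$ pairs $(I,n)$, apply Theorem~\ref{thm:removal} to the sets $c_iA$, $i\in I$, with $t=nv$ and with $\eps/\big(k2^k(2N+1)\big)$ in place of $\eps$. Delete the corresponding elements of $A$.
\end{proof}

\begin{corollary}\label{cor:thick}
For every $N\in\N$ and $\eps>0$, there are infinitely many primes $p$ for which $\F_p$ has an $N$-avoiding subset of size at least $(\pi(L)-2\eps)p$.
\end{corollary}

\begin{proof}
Take $\gamma$ from Lemma~\ref{lem:clean}. Let $p>R(k,\gamma/N)$ be a prime for which there is a $0$-avoiding set $A$ of size at least $(\pi(L)-\eps)p$. By Lemma~\ref{lem:classes}, $A$ has a non-zero $(\gamma/N)$-period $v$. As $\nu_I(0)=0$, we have $\nu_I(nv)\le\gamma$ for $|n|\le N$, and Lemma~\ref{lem:clean} applies.
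\end{proof}

\subsection{Common completions}

The next lemma lets us replace several copies of one element by independent elements.

\begin{lemma}\label{lem:split}
Let $X,Y\subseteq\F_p$ and $f(t)=|X\cap(t+Y)|/p$. Let $b_1,\dots,b_m\in\Z$, and let $a_1,\dots,a_m$ be independent and identically distributed random elements of $\F_p$. Then
\[\Ex f(b_1a_1+\dots+b_ma_m)\ge\Big(\Ex f\big((b_1+\dots+b_m)a_1\big)\Big)^{2^{m-1}}.\]
\end{lemma}

\begin{proof}
Fix $t\in\F_p$ and $b,b'\in\Z$, and put $W_a=(X-ba)\cap(t+b'a+Y)$. This set has density $f(t+(b+b')a)$. Moreover $W_a\cap W_{a'}\subseteq(X-ba)\cap(t+b'a'+Y)$, and the latter set has density $f(t+ba+b'a')$. So for independent and identically distributed $a$ and $a'$,
\[\Ex f(t+ba+b'a')\ge\frac1p\sum_{x\in\F_p}\Prob(x\in W_a)^2\ge\Big(\Ex f\big(t+(b+b')a\big)\Big)^2.\]
Apply this to the last two variables, with $t=b_1a_1+\dots+b_{m-2}a_{m-2}$, and average over $t$ using convexity. The lemma follows by induction on $m$.
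\end{proof}

\section{The lower bound: constructions}\label{sec:lower}

In this section we prove that $\delta_\chi(L)\ge\inf_d\pi_d(L)$. We first build a set of integers of large chromatic number, all of whose elements move most integers one step up a fixed tower. We then use the tower to imitate the single element $d$ in~\eqref{eq:pair}.

\subsection{A tower of large chromatic number}

We say that $E\subseteq\Z$ has density $\mu$ if $|E\cap[0,x)|=(\mu+o(1))x$ as $x\to\infty$.

\begin{lemma}\label{lem:tower}
Let $M$ be an odd prime, let $K,C\in\N$ and let $\eps>0$. There are a finite set $D\subseteq\Z\setminus\{0\}$ with $\chi(\Cay(\Z,D))>C$, and disjoint sets $E_0,\dots,E_{M-1}\subseteq\Z$, each with density at least $(1-\eps)/M$, with the following property. If $b\in E_m$, $b'\in E_{m'}$ and
\[b'-b=\sum_la_lg_l,\qquad\text{where}\quad g_l\in D,\quad a_l\in\Z\quad\text{and}\quad\sum_l|a_l|\le K,\]
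then $m'-m\equiv\sum_la_l\pmod M$.
\end{lemma}

\begin{proof}
Put $\zeta=\ee(1/M)$, fix an integer $t$ with $2t>C(M-1)$, and let $n$ be large. Let $U$ be the set of $v\in\T^n$ such that $\|v_j-1/M\|_\T<1/n$ for all but at most $t-1$ indices $j$. Note that $U$ is open and $0\notin U$.

\begin{claim}
The graph $\Cay(\T^n,U)$ is not $C$-colourable.
\end{claim}

\begin{proof}[Proof of claim]
Choose linear forms $P_1,\dots,P_n$ on $\mathbb{C}^t$, any $t$ of which are linearly independent. For $z$ in the unit sphere $S^{2t-1}\subseteq\mathbb{C}^t$, define $\varphi(z)\in\T^n$ by $\varphi(z)_j=\arg P_j(z)/2\pi$, where $\arg0=0$. By compactness there is $\gamma>0$ such that, for each $z$, at most $t-1$ indices $j$ satisfy $|P_j(z)|<\gamma$. Considering the other indices, we find $\eta>0$ such that
\begin{equation}\label{eq:sphere}
\varphi(z')-\varphi(z)\in U\qquad\text{whenever }z,z'\in S^{2t-1}\text{ and }|z'-\zeta z|<\eta.
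\end{equation}

Suppose that there is a proper $C$-colouring, and let $V_1,\dots,V_C$ be the preimages under $\varphi$ of its classes. Put $f_i(z)=\max\{0,\eta/2-\operatorname{dist}(z,V_i)\}$, with $f_i=0$ if $V_i$ is empty. For each $z$, some $f_i(z)$ is positive. By~\eqref{eq:sphere}, $f_i(z)$ and $f_i(\zeta z)$ are never both positive. Hence the matrix $\big(f_i(\zeta^mz)\big)_{i\in[C],\,m\in\Z/M\Z}$ always has a non-constant row.

Subtract from each row its mean, and normalise. This gives a continuous map from $S^{2t-1}$ to the unit sphere in the space of $C\times M$ real matrices with zero row sums. The map takes multiplication by $\zeta$ to a cyclic shift of the columns. Both of these actions of $\Z/M\Z$ are free, since $M$ is prime. Theorem~\ref{thm:dold} gives $2t-1\le C(M-1)-1$, contrary to the choice of $t$.
\end{proof}

By the de Bruijn--Erd\H{o}s theorem, some finite subgraph of $\Cay(\T^n,U)$ is not $C$-colourable. Fix $\alpha\in\T^n$ as in Weyl's theorem. Since $U$ is open, we can move each vertex of this subgraph to a nearby point $b\alpha$, with $b\in\Z$, without losing any edges. This yields a finite set $D\subseteq\Z\setminus\{0\}$ with $\chi(\Cay(\Z,D))>C$ and $g\alpha\in U$ for all $g\in D$.

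Now put $Z(v)=\sum_{j=1}^n\ee(v_j)$. Suppose that $b'-b=\sum a_lg_l$ as in the statement, and let $a=\sum a_l$. In all but at most $Kt$ coordinates, $(b'-b)\alpha$ is within $K/n$ of $a/M$. Therefore
\begin{equation}\label{eq:rotate}
|Z(b'\alpha)-\zeta^aZ(b\alpha)|\le\Delta:=2Kt+2\pi K.
\end{equation}
Let $O_m$ be the open set of $v\in\T^n$ such that $Z(v)$ lies in the sector $2\pi m/M<\arg z<2\pi(m+1)/M$, at distance greater than $\Delta$ from its boundary. For uniformly random $v$, the variable $Z(v)/\sqrt n$ converges in distribution to a rotation-invariant Gaussian. As $\Delta$ does not depend on $n$, the measure of $O_m$ tends to $1/M$.

So for large $n$ each $O_m$ contains a finite union of boxes $O_m'$ of measure at least $(1-\eps)/M$. Put $E_m=\{b\in\Z:b\alpha\in O_m'\}$. These sets have the required densities by Weyl's theorem, and the congruence follows from~\eqref{eq:rotate}.
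\end{proof}

\subsection{Attaching the tower to a dense set}

The following definition separates the large-scale and small-scale parts of an admissible set.

\begin{defn}
A set $\cA\subseteq\F_p\times\Q$ is a \emph{$K$-model} if
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} its projection to $\F_p$ is $K$-avoiding, and
\item\label{M2} there are no $i\ne j$ and $(u,h),(u',h')\in\cA$ with $c_iu+c_ju'=0$ and $c_ih+c_jh'+\sigma_{ij}=0$.
\end{enumerate}
\end{defn}

Call a rational number \emph{even} if it is the quotient of an even integer by an odd integer.

\begin{prop}\label{prop:lift}
Suppose that $\sigma\ne0$, and let $\eps>0$. There exist $K,p_0\in\N$ and a random variable $\mathbf h$, taking finitely many rational values, such that for every prime $p\ge p_0$ and every $K$-model $\cA\subseteq\F_p\times\Q$ we have
\[\delta_\chi(L)\ge\Prob\big((\mathbf u,\mathbf h)\in\cA\big)-5\eps,\]
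where $\mathbf u$ is uniform in $\F_p$ and independent of $\mathbf h$. If all of the coefficients of $L$ are odd, then $\mathbf h$ is even with probability at least $1/2$.
\end{prop}

The idea is to write most elements of a much larger field $\F_q$ in the form $x=rb$, where $r$ is a bounded integer. We do so in such a way that two elements which occur together in a solution, with all other variables small, have nearly the same `base point' $b$. The approximate position of $b$ in $\F_q$ then supplies the first coordinate of a point of the model, and its level in the tower supplies the second.

\begin{proof}[Proof of Proposition~\ref{prop:lift}]
\setcounter{claim}{0}
We first choose the constants. Let $P=|c_1\cdots c_k|$ and $\Lambda=\{-c_i/c_j:i\ne j\}$, and note that $\Lambda$ is closed under inversion. For $T\in\N$, let $\Phi$ be the set of positive and negative divisors of $P^T$, and put
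\[\Phi^+=\Phi\cup\bigcup_{\lambda\in\Lambda}\lambda\Phi\subseteq\Q.\]
The exponent vectors of the elements of $\Phi$ form a box whose sides grow with $T$, and multiplication by $\lambda$ translates this box by a fixed vector. We may therefore fix $T$ so that $|\Phi|\ge(1-\eps)|\Phi^+|$. Put
\[Q=P^{T+1}\qquad\text{and}\qquad K=Q\|c\|+1,\]
so that $c_jr$ divides $Q$ for all $j\in[k]$ and $r\in\Phi$. Let $M>\max\{K,K/\eps\}$ be a prime, and let $p_0>\max\{Q,3|\Phi^+|^2/\eps\}$.

Define $\mathbf h=\mathbf r\mathbf m/Q$, where $\mathbf r$ and $\mathbf m$ are independent and uniform in $\Phi$ and $\{0,\dots,M-1\}$ respectively. If all coefficients are odd then $Q$ is odd, so $\mathbf h$ is even whenever $\mathbf m$ is. This proves the last assertion.

Now let $p$ and $\cA$ be as in the statement, and put $\theta=\Prob((\mathbf u,\mathbf h)\in\cA)$. We may assume that $\theta>5\eps$. Given $C\in\N$, take $D$ and $E_0,\dots,E_{M-1}$ from Lemma~\ref{lem:tower}, and put $B=K\max_{g\in D}|g|$. For every sufficiently large prime $q$, we will construct a set $A\subseteq\F_q$ with no solution to $L$, with $|A|\ge(\theta-5\eps)q$ and $\chi(\Cay(\F_q,A))>C$. Asymptotic notation refers to $q\to\infty$.

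Identify $\F_q$ with $\{0,\dots,q-1\}$ and $\F_p$ with $\{0,\dots,p-1\}$, and put $\beta(b)=\lfloor pb/q\rfloor\in\F_p$ for $b\in\F_q$. The fibres of $\beta$ are intervals. Call $b$ \emph{interior} if all of the integers $b-B,\dots,b+B$ lie in the same one of these intervals. All but $O(1)$ elements of $\F_q$ are interior.

Choose a uniformly random linear order $\prec$ on $\F_p$. Say that $r\in\Phi^+$ is the \emph{leader} of $x\in\F_q$ if
\[\beta(x/r)\prec\beta(x/r')\qquad\text{for all }r'\in\Phi^+\setminus\{r\},\]
where the division takes place in $\F_q$. Each $x$ has at most one leader. Let $A_1$ be the set of $x\in\F_q$ such that
\begin{enumerate}[label=(\roman*)]
\item $x$ has a leader $r$, and $r\in\Phi$;
\item the element $b=x/r$ is interior, and lies in $E_m$ for some $m<M-K$;
\item the pair $\big(u(x),h(x)\big):=\big(r\beta(b),\,rm/Q\big)$ belongs to $\cA$.
\end{enumerate}

\begin{claim}\label{clm:size}
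$\Ex|A_1|\ge(\theta-4\eps-o(1))q$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:size}]
For $r\in\Phi$, let $n_r$ be the number of $x\in\F_q$ which satisfy~(ii) and~(iii) for this value of $r$. Each $E_m$ has at least $(1-\eps-o(1))q/(Mp)$ interior elements in each fibre of $\beta$. Multiplication by $r$ permutes $\F_p$, and $\Prob(\mathbf m\ge M-K)\le\eps$. Hence the average of $n_r$ over $r\in\Phi$ is at least
\[(1-\eps-o(1))(\theta-\eps)q\ge(\theta-2\eps-o(1))q.\]

If $\beta(x/r')=\beta(x/r'')$ for distinct $r',r''\in\Phi^+$, then $x(1/r'-1/r'')\in[-q/p,q/p]$. For given $r'$ and $r''$, this holds for at most $3q/p$ values of $x$. So for all but at most $3|\Phi^+|^2q/p\le\eps q$ values of $x$, the elements $\beta(x/r')$ with $r'\in\Phi^+$ are distinct. For such an $x$, each $r$ is the leader with probability $1/|\Phi^+|$. Consequently
\[\Ex|A_1|\ge\sum_{r\in\Phi}\frac{n_r-\eps q}{|\Phi^+|}\ge(1-\eps)(\theta-3\eps-o(1))q,\]
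which proves the claim.
\end{proof}

Fix an order $\prec$ for which $|A_1|$ is at least its expectation. Obtain $A_2$ from $A_1$ by deleting the $O(1)$ elements $x$ such that $c_ix\in[-B,B]$ for some $i$, and put
\[A=A_2\cup\{Qg:g\in D\}\subseteq\F_q.\]
Then $|A|\ge(\theta-5\eps)q$. The map $b\mapsto Qb$ is a graph homomorphism from $\Cay(\Z,D)$ to $\Cay(\F_q,A)$, so the latter graph has chromatic number greater than $C$.

Suppose for a contradiction that $x\in A^k$ is a solution of $L$. Let $I=\{i:x_i\in A_2\}$, and write $x_l=Qg_l$ with $g_l\in D$ for $l\notin I$. Then
\begin{equation}\label{eq:w}
L_I(x)+w=0\ \text{ in }\F_q,\qquad\text{where}\quad w=Q\sum_{l\notin I}c_lg_l\in\Z\quad\text{and}\quad|w|\le B.
\end{equation}

\begin{claim}\label{clm:notwo}
$|I|=2$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:notwo}]
If $I=\emptyset$, then $\sum_lc_lg_l=0$ in $\Z$. Lemma~\ref{lem:tower}, applied with $b=b'\in E_0$, shows that $M$ divides $\sigma$. This is impossible, as $0<|\sigma|<M$. The case $|I|=1$ is excluded by the definition of $A_2$.

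Suppose that $|I|\ge3$, and write $x_i=r_ib_i$ as in~(i) and~(ii). By~\eqref{eq:w}, we have $\sum_{i\in I}c_ir_ib_i=nq-w$ in $\Z$ for some integer $n$. Multiplying by $p/q$ and rounding each $pb_i/q$ down, we obtain
\[\Big|\sum_{i\in I}c_ir_i\beta(b_i)-np\Big|\le\sum_{i\in I}|c_ir_i|+\frac{pB}q\le K.\]
Thus $\sum_{i\in I}c_iu(x_i)\in[-K,K]$ in $\F_p$, contradicting~\ref{M1}.
\end{proof}

Let $I=\{i,j\}$ and $\lambda=-c_i/c_j$. Write $x_i=rb$ and $x_j=r'b'$ as in~(i) and~(ii), with $b\in E_m$ and $b'\in E_{m'}$. For $l\notin I$ put $a_l=-Qc_l/(c_jr')$. These numbers are integers, and $\sum|a_l|\le K$.

\begin{claim}\label{clm:leaders}
We have $r'=\lambda r$ and $\beta(b')=\beta(b)$, and $b'-b=\sum_{l\notin I}a_lg_l$ in $\Z$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:leaders}]
Dividing~\eqref{eq:w} by $c_jr'$ gives
\begin{equation}\label{eq:base}
b'=\frac{x_i}{r'/\lambda}+\sum_{l\notin I}a_lg_l\qquad\text{in }\F_q.
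\end{equation}
The sum has absolute value at most $B$ and $b'$ is interior, so $\beta(b')=\beta\big(x_i/(r'/\lambda)\big)$. Now $r'/\lambda\in\Phi^+$, and $r$ is the leader of $x_i$. Therefore $\beta(b)\preceq\beta(b')$, with equality only if $r'/\lambda=r$. Exchanging the roles of $i$ and $j$ gives $\beta(b')\preceq\beta(b)$.

So equality holds, and $r'=\lambda r$. The first term on the right of~\eqref{eq:base} is thus equal to $b$. Since $b$ is interior, the resulting identity holds in $\Z$.
\end{proof}

By Lemma~\ref{lem:tower}, $m'-m\equiv\sum a_l\pmod M$. Since $|m'-m|<M-K$ and $|\sum a_l|\le K$, it follows that
\[m'-m=\sum_{l\notin I}a_l=-\frac{Q\sigma_{ij}}{c_jr'}.\]
Using $c_ir+c_jr'=0$, we conclude that
\[c_iu(x_i)+c_ju(x_j)=0\qquad\text{and}\qquad c_ih(x_i)+c_jh(x_j)=\frac{c_jr'(m'-m)}Q=-\sigma_{ij}.\]
This contradicts~\ref{M2}. So $A$ has no solution to $L$. As $C$ was arbitrary, $\delta_\chi(L)\ge\theta-5\eps$.
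\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
If $\sigma=0$, then only the empty set is admissible and there is nothing to prove. Otherwise let $\eps>0$, take $K$, $p_0$ and $\mathbf h$ from Proposition~\ref{prop:lift}, and let $H$ be the finite set of values of $\mathbf h$. Choose $d\in\N$ such that $dH\subseteq\Z$ and $d\ge K+\|c\|\max_{h\in H}|h|$.

Let $p\ge p_0$ and let $A_0\subseteq\F_p$ be $d$-admissible. We claim that
\[\cA=\{(u,h)\in\F_p\times H:u+dh\in A_0\}\]
is a $K$-model. A violation of~\ref{M1} would give a value of some $L_I$ on $A_0$, with $|I|\ge3$, of absolute value at most $K+d\|c\|\max|h|\le d^2$. A violation of~\ref{M2} would give $c_i(u+dh)+c_j(u'+dh')+\sigma_{ij}d=0$. Both are impossible, as $A_0$ is $d$-admissible.

Since $\Prob((\mathbf u,\mathbf h)\in\cA)=|A_0|/p$, we obtain $\delta_\chi(L)\ge\pi_d(L)-5\eps$. As $\eps$ was arbitrary, the bound follows.
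\end{proof}

\section{The upper bound}\label{sec:upper}

The following proposition implies that $\delta_\chi(L)\le\pi_d(L)$ for every $d$, and so completes the proof of Theorem~\ref{thm:main}. (Small primes cause no difficulty, since the chromatic number is at most $p$.)

\begin{prop}\label{prop:upper}
For every $L$, $d\in\N$ and $\eps>0$ there exists $C$ such that the following holds. If $A\subseteq\F_p$ is $L$-free and $\chi(\Cay(\F_p,A))>C$, then some dilate of $A$ contains a $d$-admissible set of size at least $|A|-2\eps p$.
\end{prop}

Here is an outline of the proof. We divide the vertices into classes using Lemma~\ref{lem:classes}. If the chromatic number is large, then many elements of $A$ label edges inside classes (Claim~\ref{clm:D}). Such elements barely change the number of walks of length at least three, and so every equation $L_I(x)=t$ with $|I|\ge3$ and $t$ `small' has few solutions (Claim~\ref{clm:long}). Lemma~\ref{lem:split} then finds one such element $a$ which also completes few walks of length two (Claim~\ref{clm:short}). Finally, we delete all of these solutions and dilate so that $a$ becomes $d$.

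\begin{proof}[Proof of Proposition~\ref{prop:upper}]
\setcounter{claim}{0}
Take $\gamma$ from Lemma~\ref{lem:clean}, applied with $N=d^2$ and $\eps$. Put
\[\eta=\frac{\gamma}{2(d\|c\|+d^2)},\]
let $R=R(k,\eta)$, and let $C$ be sufficiently large. Since $p>C$, the prime $p$ is large too. Define
\[D=\{a\in A\setminus\{0\}:a/d\text{ is an $\eta$-period of }A\}.\]

\begin{claim}\label{clm:D}
$R(2|D|+1)>C$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:D}]
Classify each vertex $u$ by the class of $u/d$ in the partition given by Lemma~\ref{lem:classes}. Adjacent vertices in the same class differ by an element of $D\cup(-D)$. So each class induces a graph of maximum degree at most $2|D|$, and the chromatic number is at most $R(2|D|+1)$.
\end{proof}

We may therefore assume that $|D|$ is as large as we wish in terms of $k$ and $\eps$.

\begin{claim}\label{clm:long}
If $a\in D$, $|I|\ge3$ and $|n|\le d^2$, then $\nu_I(na/d)\le\gamma$.
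\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:long}]
Choose distinct elements $a_l\in D$ for $l\notin I$, and put $t=-\sum_{l\notin I}c_la_l$. Since $A$ is $L$-free, each solution $x\in A^I$ of $L_I(x)=t$ has two equal coordinates, or has a coordinate equal to some $a_l$. There are at most $k^2$ such coincidences. Each one holds for at most $p^{|I|-2}$ solutions, because some variable is not involved in it and is determined by the others. Thus $\nu_I(t)\le k^2/p\le\gamma/2$.

The difference $na/d-t$ is a sum of at most $d^2+d\|c\|$ elements of the form $\pm a'/d$ with $a'\in D$. It is therefore a $(\gamma/2)$-period, and the claim follows.
\end{proof}

For $i\ne j$, put $f_{ij}(t)=|\{(x,y)\in A^2:c_ix+c_jy=t\}|/p$.

\begin{claim}\label{clm:short}
There exists $a\in D$ such that $\sum_{i<j}f_{ij}(-\sigma_{ij}a)\le\eps$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:short}]
Fix $i<j$. Choose $a_l\in D$ independently and uniformly for $l\notin\{i,j\}$, and put $t=-\sum_lc_la_l$. With probability at least $1-k^2/|D|$, the $a_l$ are distinct and $t\ne0$.

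When this happens, each solution of $c_ix+c_jy=t$ in $A$ has $x=y$, or has $x$ or $y$ equal to some $a_l$. As $t\ne0$, there is at most one solution of the first kind, and there are at most $2(k-2)$ of the second. Since $f_{ij}\le1$ and $|D|\le p$, we obtain
\[\Ex f_{ij}(t)\le\frac{k^2}{|D|}+\frac{2k}p\le\frac{2k^2}{|D|}.\]

Now apply Lemma~\ref{lem:split} with $X=c_iA$ and $Y=-c_jA$, and with the $k-2$ coefficients $-c_l$. For uniformly random $a\in D$, it gives
\[\Ex f_{ij}(-\sigma_{ij}a)\le\big(2k^2/|D|\big)^{2^{3-k}}\le\eps/k^2.\]
Summing over all pairs $i<j$ proves the claim.
\end{proof}

Fix such an $a$, and put $v=a/d$. By Claim~\ref{clm:long} and Lemma~\ref{lem:clean}, there is $A'\subseteq A$ with $|A\setminus A'|\le\eps p$ such that $v^{-1}A'$ is $d^2$-avoiding. By Claim~\ref{clm:short}, deleting at most $\eps p$ further elements leaves a set $A''$ with no solution to any of the equations $c_ix+c_jy+\sigma_{ij}a=0$. Since $v^{-1}a=d$, the set $v^{-1}A''$ is $d$-admissible.
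\end{proof}

\section{Determining $\delta_\chi(L)$ for particular equations}\label{sec:values}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
(a) The upper bound follows from Theorem~\ref{thm:main}, because admissible sets are $0$-avoiding. For the lower bound we may assume that $\pi(L)>0$, which implies $\sigma\ne0$. Fix $d\in\N$ and $\eps>0$, and let $S\subseteq\F_p$ be a $d^2$-avoiding set given by Corollary~\ref{cor:thick}, with $p$ large.

Join $x,y\in S$ if $c_ix+c_jy+\sigma_{ij}d=0$ for some $i\ne j$. Each vertex has at most $k(k-1)$ neighbours. A pair $\{i,j\}$ creates at most one loop if $c_i+c_j\ne0$. It creates none if $c_i+c_j=0$, since then $\sigma_{ij}=\sigma\ne0$. So there is an independent set of size at least $(|S|-k^2)/(k^2-k+1)$, and this set is $d$-admissible. The bound now follows from Theorem~\ref{thm:main}.

(b) Let $d\ge\|c\|^2$ be a multiple of $c_i$, and let $A$ be $d$-admissible. Put $\tau=\sigma d/c_i$. As $\sigma_{ij}=\sigma$, condition~\eqref{eq:pair} says that $A$ and $A+\tau$ are disjoint. Since $\|c\|\,|\tau|\le d^2$, their union is $0$-avoiding. Hence $2\pi_d(L)\le\pi(L)$, and we apply Theorem~\ref{thm:main}.

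(c) Here $\sigma$ and all of the $\sigma_{ij}$ are odd. Given $\eps>0$, take $K$, $p_0$ and $\mathbf h$ from Proposition~\ref{prop:lift}. By Corollary~\ref{cor:thick}, for some $p\ge p_0$ there is a $K$-avoiding set $S\subseteq\F_p$ of size at least $(\pi(L)-2\eps)p$. Let $\cA$ be the product of $S$ with the set of even rationals.

If $h$ and $h'$ are even, then so is $c_ih+c_jh'$, which therefore differs from $-\sigma_{ij}$. So $\cA$ is a $K$-model, and Proposition~\ref{prop:lift} gives $\delta_\chi(L)\ge\pi(L)/2-6\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schur}]
If $A$ is non-empty and disjoint from $A+A$, then $3|A|-1\le p$ by the Cauchy--Davenport inequality. The integers in $(p/3,2p/3)$ form such a set, so $\pi(L)=1/3$. Now apply parts~(b) and~(c) of Theorem~\ref{thm:compare}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unit}]
If $t\ge2$, then four of the coefficients sum to zero, and so $\pi(L)=0$. The case $(s,t)=(2,1)$ is Theorem~\ref{thm:schur}. Below, $jS$ denotes the $j$-fold sumset $S+\dots+S$.

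Suppose that $t=0$. If $S$ is $0$-avoiding then $sS\ne\F_p$, so $\pi(L)\le1/s$ by the Cauchy--Davenport inequality. Conversely, for each $d$ and all large $p$, the integers in $\big(d^2,(p-d^2)/s\big)$ form a $d$-admissible set. Indeed, any sum of between $3$ and $s$ of them lies in $(d^2,p-d^2)$, and $0<x+y+(s-2)d<p$ for any two of them. Hence $\delta_\chi(L)=1/s$.

Finally, suppose that $t=1$ and $s\ge3$. Let $S$ be a non-empty $0$-avoiding set, so that
\[S\cap jS=\emptyset\quad\text{for }2\le j\le s\qquad\text{and}\qquad0\notin jS\quad\text{for }3\le j\le s.\]
We also have $0\notin2S$, since otherwise $S\subseteq3S$. Put $T_j=S\cup2S\cup\dots\cup jS$. For $j<s$, the set $T_{j+1}$ is the disjoint union of $S$ and $T_j+S$, so the Cauchy--Davenport inequality gives $|T_{j+1}|\ge|T_j|+2|S|-1$. Therefore
\[|T_{s-1}|\ge(2s-3)|S|-(s-2).\]
The conditions on $S$ show that the sets $T_{s-1}$, $S-S$ and $-S$ are pairwise disjoint. In particular $S-S\ne\F_p$, so $|S-S|\ge2|S|-1$. Adding the three sizes gives $p\ge2s|S|-(s-1)$. Thus $\pi(L)\le1/(2s)$, and $\delta_\chi(L)\le1/(4s)$ by Theorem~\ref{thm:compare}(b).

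For the matching lower bound, fix $d$, let $p$ be large, and put
\[A=\Big\{x\in\Z:\ \frac p{2s}+d^2<x<\frac ps-d^2\ \text{ and }\ \Big\lfloor\frac x{(s-1)d}\Big\rfloor\text{ is even}\Big\}.\]
Then $|A|=(1/(4s)+o(1))p$. The sets $jA$ for $3\le j\le s$, and $jA-A$ for $2\le j\le s$, all lie in the interval $(d^2,p-d^2)$. So $A$ is $d^2$-avoiding.

Condition~\eqref{eq:pair} requires that $x+y+(s-3)d\ne0$ and $y\ne x+(s-1)d$ in $\F_p$ for all $x,y\in A$. The first holds because $0<x+y+(s-3)d<p$, and the second holds by the parity condition. Hence $\pi_d(L)\ge1/(4s)$ for every $d$, and Theorem~\ref{thm:main} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABGKM} P.~Allen, J.~B\"ottcher, S.~Griffiths, Y.~Kohayakawa and R.~Morris, \emph{The chromatic thresholds of graphs}, Adv. Math. \textbf{235} (2013), 261--295.

\bibitem{dense} P.~Allen, J.~B\"ottcher, S.~Griffiths, Y.~Kohayakawa and R.~Morris, \emph{Chromatic thresholds in dense random graphs}, Random Structures Algorithms \textbf{51} (2017), 185--214.

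\bibitem{BT} S.~Brandt and S.~Thomass\'e, \emph{Dense triangle-free graphs are four-colorable: a solution to the Erd\H{o}s--Simonovits problem}, manuscript.

\bibitem{CS} P.~Candela and O.~Sisask, \emph{On the asymptotic maximal density of a set avoiding solutions to linear equations modulo a prime}, Acta Math. Hungar. \textbf{132} (2011), 223--243.

\bibitem{Dold} A.~Dold, \emph{Simple proofs of some Borsuk--Ulam results}, Contemp. Math. \textbf{19} (1983), 65--69.

\bibitem{ES} P.~Erd\H{o}s and M.~Simonovits, \emph{On a valence problem in extremal graph theory}, Discrete Math. \textbf{5} (1973), 323--334.

\bibitem{GN} J.~Geelen and P.~Nelson, \emph{The critical number of dense triangle-free binary matroids}, J. Combin. Theory Ser. B \textbf{116} (2016), 238--249.

\bibitem{Green} B.~Green, \emph{A Szemer\'edi-type regularity lemma in abelian groups, with applications}, Geom. Funct. Anal. \textbf{15} (2005), 340--376.

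\bibitem{Griesmer} J.~T. Griesmer, \emph{Separating Bohr denseness from measurable recurrence}, Discrete Anal. (2021), Paper No.~9.

\bibitem{Kriz} I.~K\v{r}\'i\v{z}, \emph{Large independent sets in shift-invariant graphs: solution of Bergelson's problem}, Graphs Combin. \textbf{3} (1987), 145--158.

\bibitem{LWYZ} H.~Liu, Z.~Wu, N.~Yang and S.~Zhang, \emph{Chromatic thresholds for linear equations and recurrence}, arXiv:2603.05490 (2026).

\bibitem{Lu} T.~{\L}uczak, \emph{On the structure of triangle-free graphs of large minimum degree}, Combinatorica \textbf{26} (2006), 489--493.

\bibitem{LT} T.~{\L}uczak and S.~Thomass\'e, \emph{Coloring dense graphs via VC-dimension}, arXiv:1007.1670 (2010).

\bibitem{OW} D.~S. Ornstein and B.~Weiss, \emph{Entropy and isomorphism theorems for actions of amenable groups}, J. Analyse Math. \textbf{48} (1987), 1--141.

\bibitem{Ruzsa} I.~Z. Ruzsa, \emph{Essential components}, Proc. London Math. Soc. \textbf{54} (1987), 38--56.

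\bibitem{Th} C.~Thomassen, \emph{On the chromatic number of triangle-free graphs of large minimum degree}, Combinatorica \textbf{22} (2002), 591--596.

\bibitem{Tidor} J.~Tidor, \emph{Dense binary $PG(t-1,2)$-free matroids have critical number $t-1$ or $t$}, J. Combin. Theory Ser. B \textbf{124} (2017), 165--179.

\bibitem{Tung} N.~Tung, \emph{Linear equations and chromatic thresholds in $B_h$ sets}, arXiv:2606.30767 (2026).

\end{thebibliography}

\end{document}
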